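\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\mc}{\mathcal}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathbf{D}_p}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Dr}{\mathrm{R}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Rc}{\R\text{-c}}
\newcommand{\perv}{\mathrm{perv}}
\renewcommand{\SS}{\operatorname{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\RIHom}{\mathrm{R}\mathcal{IH}om}
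\newcommand{\muhom}{\mu hom}
\newcommand{\muPerv}{\mu\mathit{Perv}}
\newcommand{\HolReg}{\mathcal{H}ol\mathcal{R}eg}
\newcommand{\murh}{\mu\mathrm{RH}}
\newcommand{\musol}{\mu\mathrm{Sol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sT}{\mathsf{T}}

\title{\textbf{A short proof of the microlocal\\ Riemann-Hilbert correspondence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Waschkies' theorem that microlocal perverse sheaves on the
projective cotangent bundle of a complex manifold form an abelian stack, which over
$\C$ is equivalent, by explicit functors, to the stack of regular holonomic
microdifferential modules. Restriction to a Milnor ball replaces the refined
microlocal cut-off, and the involutivity theorem replaces the quantization of
contact transformations for ind-sheaves.
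\end{abstract}

\tableofcontents

\section{Introduction}

The Riemann-Hilbert correspondence \cite{K1} describes regular holonomic
$\mc{D}$-modules on a complex manifold $X$ by perverse sheaves. Kashiwara \cite{K2}
asked for a similar description of regular holonomic microdifferential modules.
Andronikof \cite{An1} proposed a prestack of microlocal perverse sheaves and a
correspondence between germs. On the projective cotangent bundle $P^*X$ the problem
was solved by Waschkies \cite{W} (published as \cite{W1,W2}), using the functor
$\mu$ of ind-microlocalization \cite{KSIW}. He considered the complexes of
ind-sheaves which are locally of the form $\mu F$ with $F$ microlocally perverse. He
proved that, over any field, they form an abelian stack $\muPerv$, that this is the
stack associated to Andronikof's prestack, and that over $\C$ two explicit functors
make it equivalent to the stack of regular holonomic $\mc{E}_X$-modules. We prove
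all three statements (Theorems \ref{thm:stack} and \ref{thm:RH}).

We know of no other complete proof. The papers \cite{GMV} and \cite{Ok} quote
Waschkies' local description of the stack, and the extension to contact manifolds in
\cite{CKNS1,CKNS2} builds on his results.

His proof has two long parts. The first represents a microlocal perverse sheaf along
an orbit $\Cx p$ by an ordinary one: a contact transformation puts the micro-support
in generic position, and a refined microlocal cut-off for non-convex cones then
removes its unwanted part. The same cut-off functors compute the morphisms. The
second part makes contact transformations act on ind-sheaves, in particular on
$\mu\mc{O}_X$ and $\mu\mc{O}_X^t$ with their module structures, in order to reduce
the correspondence to the classical one.

We avoid both. If one cuts \emph{before} transforming, it is enough to cut in the
base, by a small ball $B$. In suitable coordinates the Legendre transform of $F_B$
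is already $\C$-constructible near the origin, because the boundary of a Milnor ball
contributes no singularities. Morphisms are then computed by Sato's triangle. As for
the second part, the cone of the biduality morphism is locally of the form $\mu C$
for a complex of sheaves $C$. By involutivity it vanishes as soon as it vanishes at
generic points, and there one only has to look at the constant sheaf on a
submanifold.

No result of \cite{W,W1,W2} or \cite{An1} is used. We rely on the book \cite{KS1},
on the basic properties of ind-sheaves and of $\mu$ and, over $\C$, on the theorems
of \cite{K1}, \cite{KK} and \cite{An2} on which \cite{W} also rests. These are
stated in Sections 4.1 and 7.1 and in the appendices. Several ideas are borrowed.
The reduction to ordinary perverse sheaves through a contact transformation is the
strategy of \cite{An1,W}, modelled on \cite{KK}. The transformation we use is an
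affine chart of the Radon transform \cite{Br}. The argument on small spheres is
Milnor's \cite{Mi}; the ``test triples'' of \cite{GMV} impose a similar boundary
condition for the direct image by a single function.

The paper is arranged in the following way.

\textbf{Section 2} contains two formal criteria, one for abelian stacks and one for
fully faithful functors.

\textbf{Section 3} recalls the type of a sheaf at a generic point of its
micro-support and the definition of Andronikof's prestack.

\textbf{Section 4} introduces the Legendre transformation and shows that it
preserves types.

In \textbf{Section 5} we construct $\C$-constructible models by means of a Milnor
ball. This is the main geometric step.

In \textbf{Section 6} we deduce that $\muPerv$ is an abelian stack and identify its
stalks.

In \textbf{Section 7} we prove that the functors
\begin{align*}
\musol(\mc{M})&=\RIHom_{\beta\mc{E}_X}(\beta\mc{M},\mu\mc{O}_X)[n],\\
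\murh(\mc{F})&=\gamma^{-1}\Dr\gamma_*\RHom(\mc{F},\mu\mc{O}^t_X)[n]
\end{align*}
are quasi-inverse. Here $n=\dim X$ and $\gamma:\dot T^*X\to P^*X$ is the projection.

\textbf{Appendices A and B} list what we use about sheaves and ind-sheaves. Their
items are quoted as (A1), (B1), etc.

\section{Two formal criteria}

Throughout, $k$ is a field and $X$ is a complex manifold of dimension $n=m+1$ with a
countable base. We write $\pi:T^*X\to X$ for the projection, $\dot T^*X$ for the
complement of the zero section, and $\gamma$ for the map $\dot T^*X\to P^*X$. For
$\Omega\subset P^*X$ open we set
$$\mc{I}(\Omega)=\Db(\I(k_{\gamma^{-1}\Omega})),$$
the bounded derived category of ind-sheaves. This is a triangulated prestack on
$P^*X$.

\subsection{Abelian stacks of complexes of ind-sheaves}

\begin{prop}\label{prop:criterion}
Let $\mc{P}$ be a full additive subprestack of $\mc{I}$ such that:
\begin{itemize}
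\item[(a)] an object of $\mc{I}(\Omega)$ which is locally on $\Omega$ isomorphic to
an object of $\mc{P}$ belongs to $\mc{P}(\Omega)$;
\item[(b)] the cohomology of all objects of $\mc{P}$ lies in one finite interval of
degrees;
\item[(c)] $\RHom(\mc{F},\mc{G})$ is concentrated in degrees $\geqslant 0$ for
$\mc{F},\mc{G}\in\mc{P}(\Omega)$;
\item[(d)] the cone $\mc{C}$ of any morphism of $\mc{P}(\Omega)$ fits, locally on
$\Omega$, in a distinguished triangle
$\mc{K}[1]\to\mc{C}\to\mc{Q}\xrightarrow{+1}$ with $\mc{K},\mc{Q}$ in $\mc{P}$.
\end{itemize}
Then $\mc{P}$ is an abelian stack.
\end{prop}

\begin{proof}
By (c) and (B1), there are no morphisms of negative degree between objects of
$\mc{P}(\Omega)$, and
$\Hom(\mc{F},\mc{G})=\Gamma(\gamma^{-1}\Omega,\Ho^0\RHom(\mc{F},\mc{G}))$. So
morphisms patch.

Objects given on pairwise disjoint open sets patch: by (b) they are represented by
complexes living in the same degrees, and ind-sheaves form a stack. Objects
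$\mc{F}_1,\mc{F}_2$ given on two open sets, with common restriction $\mc{F}_{12}$,
are patched by the usual Mayer-Vietoris cone of
$$(\mathrm{can},-\mathrm{can}):\ j_{12!!}\mc{F}_{12}\lra
j_{1!!}\mc{F}_1\oplus j_{2!!}\mc{F}_2,$$
where the $j$'s are the inclusions. Indeed, over the first open set the second
component is invertible, and conversely. In both cases the result lies in $\mc{P}$
by (a). Since morphisms patch, induction settles finite coverings, and a covering
may be replaced by a refinement. Now every open covering of a manifold has a
refinement made of finitely many families of pairwise disjoint open sets: take a
fine triangulation and group the open stars of the vertices of its barycentric
subdivision by the dimension of the corresponding simplex. Hence $\mc{P}$ is a
stack.

We now use \cite[1.2.2 and 1.2.4]{BBD}. In a full additive subcategory of a
triangulated category without morphisms of negative degree, a triangle as in (d)
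exhibits $\mc{K}$ as a kernel and $\mc{Q}$ as a cokernel, and the subcategory is
abelian if every morphism admits such a triangle. The first statement gives local
kernels and cokernels, compatible with restriction, and these patch. The second
shows that the stalks of $\mc{P}$ are abelian. So the morphism from coimage to image
is invertible in every stalk, hence invertible.
\end{proof}

\subsection{Fully faithful functors}

The next lemma spares us from checking that certain natural isomorphisms respect
composition. The second half of its proof is a known argument, see \cite{Ri}.

\begin{lemma}\label{lem:ff}
Let $\mu$ be a triangulated functor which kills no non-zero object. Suppose there
are surjections $\rho:\Hom(F,F')\to\Hom(\mu F,\mu F')$, natural in $F$ and $F'$.
Then $\mu$ is fully faithful.
\end{lemma}

\begin{proof}
Put $e_F=\rho(\id_F)$. Naturality gives $\rho(u)=\mu(u)e_F=e_{F'}\mu(u)$. Choosing
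$u$ with $\rho(u)=\id_{\mu F}$, we see that $e_F$ is invertible. Hence $\mu$ is
full.

Suppose $\mu(u)=0$, and let $v$ be the morphism from $F'$ to the cone of $u$. Then
$\mu(v)$ has a left inverse, which is of the form $\mu(w)$. The cone of $wv$ is
killed by $\mu$, so $wv$ is invertible. As $vu=0$, we get $u=0$.
\end{proof}

\section{Microlocally constructible sheaves}

\subsection{Notations}

For $\Sigma\subset T^*X$, we denote by $\Db(k_X,\Sigma)$ and
$\Db_{\Rc}(k_X,\Sigma)$ the quotients of $\Db(k_X)$ and of $\Db_{\Rc}(k_X)$ by the
objects whose micro-support misses $\Sigma$. A morphism whose cone is such an object
is called an isomorphism on $\Sigma$.

Let $p\in\dot T^*X$. If $B$ is a closed coordinate ball centred at $\pi(p)$, then
$F\to F_B=F\otimes k_B$ is an isomorphism on $\Cx p$. So the categories attached to
$p$ and to $\Cx p$ depend only on the germ of $X$ at $\pi(p)$. Since
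$\dot T^*X/\R^+\to P^*X$ is proper, an isomorphism on $\Cx p$ is an isomorphism on
$\gamma^{-1}\Omega$ for some neighborhood $\Omega$ of $\gamma(p)$. For the same
reason $(\Dr\gamma_*K)_{\gamma(p)}\simeq\Dr\Gamma(\Cx p,K)$ for every $\R^+$-conic
complex $K$.

For a complex submanifold $Z$ we put $P_Z=k_Z[\dim Z]$.

\subsection{The type at a generic point}

A \emph{Lagrangian variety} $\Lambda$ in an open set $U\subset\dot T^*X$ is a closed
complex analytic subset of pure dimension $n$ on which the Liouville form vanishes.
A point $r\in\Lambda$ is \emph{generic} if near $r$ the variety is smooth and
$\pi|_\Lambda$ has constant rank. Equivalently, $\Lambda=T^*_ZX$ near $r$ for a germ
of submanifold $Z$. The other points lie in an analytic subset of dimension $<n$, so
the generic points on an irreducible component form a connected dense subset of it.

Let $F\in\Db(k_X)$ satisfy $\SS(F)\cap U\subset\Lambda$. Its \emph{type} at a
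generic point $r$ is the complex of vector spaces
$$L_r(F)=\muhom(P_Z,F)_r.$$
It is a triangulated functor of $F$. By (A3) and (A5),
$F\simeq L_r(F)\otimes P_Z$ at $r$, hence on a neighborhood of $r$. So the type is,
up to isomorphism, constant along each irreducible component, and it vanishes if and
only if $r\notin\SS(F)$. In particular, a condition on the degrees of the types can
be tested on a dense set of points, and is not affected by enlarging $\Lambda$.

\begin{lemma}\label{lem:inv}
The set $\SS(F)\cap U$ is the union of the irreducible components of $\Lambda$ along
which the type of $F$ is non-zero.
\end{lemma}

\begin{proof}
This union is closed and contained in $\SS(F)\cap U$. Its complement $\Sigma$ in
$\SS(F)\cap U$ is involutive by (A1), and lies in an analytic set of dimension $<n$.
Suppose $\Sigma\neq\varnothing$. Stratify that analytic set and take a stratum $N$
of maximal dimension among those meeting $\Sigma$. Near a point
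$r\in\Sigma\cap N$ we have $\Sigma\subset N$, so involutivity forces $T_rN$ to
contain its symplectic orthogonal. This contradicts $\dim N<n$.
\end{proof}

\subsection{Andronikof's prestack}

\begin{defi}
Let $U=\gamma^{-1}\Omega$. An object $F\in\Db_{\Rc}(k_X)$ is \emph{microlocally
$\C$-constructible} on $U$ if $\SS(F)\cap U$ is $\Cx$-conic. By (A1) this set is
then a Lagrangian variety. If moreover the types of $F$ are concentrated in degree
$0$, then $F$ is \emph{perverse} on $U$. Either property is said to hold on $\Cx p$
if it holds on some such $U$ containing $p$.
\end{defi}

Let $\Db_\perv(k_X,U)\subset\Db_{\Rc}(k_X,U)$ be the full subcategory of perverse
objects. These categories form Andronikof's prestack $\Db_\perv(k_X,*)$ on $P^*X$.
By Section 3.1 its stalk at $\gamma(p)$ is the first term of
$$\Db_\perv(k_X,\Cx p)\ \subset\ \Dp\ \subset\ \Db_{\Rc}(k_X,\Cx p),$$
where $\Dp$ is the full subcategory of microlocally $\C$-constructible objects. The
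components of a $\Cx$-conic variety are $\Cx$-conic, so $\Dp$ is a triangulated
subcategory by Lemma \ref{lem:inv}.

\section{Invariance by the Legendre transformation}

\subsection{The functors $\Phi$ and $\Psi$}

In this section $X$ and $Y$ are copies of $\C^m\times\C$, with coordinates
$(x,t;\xi,\tau)$ on $T^*X$ and $(y,s;\eta,\sigma)$ on $T^*Y$. Put
$\langle x,y\rangle=\sum x_iy_i$ and
$$H=\{t=0\}\subset X,\qquad p=(0;dt),\qquad q=(0;ds).$$
The projections $f:S\to X$ and $g:S\to Y$ of the hypersurface
$S=\{s=t+\langle x,y\rangle\}$ are submersions with fibre $\C^m$. The conormal
bundle of $S$ defines a contact transformation from $U_X=\{\tau\neq0\}$ onto
$U_Y=\{\sigma\neq0\}$:
$$\chi(x,t;\xi,\tau)=\big(\xi/\tau,\ t+\langle x,\xi\rangle/\tau;\ -\tau x,\ \tau\big).$$
It satisfies
\begin{equation}\label{eq:fibre}
\chi(p)=q,\qquad \chi(\dot T^*_HX)=T^*_0Y\cap U_Y.
\end{equation}
Consider the functor $\Phi=\Dr g_!f^{-1}[m]$ and its right adjoint
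$\Psi=\Dr f_*g^![-m]$. Applied to the kernel $k_S[m]$,
\cite[\S7.1 and Theorem 7.2.1]{KS1} gives the following.
\begin{itemize}
\item[(L1)] $\SS(\Phi F)\cap U_Y=\chi(\SS(F)\cap U_X)$, and likewise for $\Psi$. The
two functors induce quasi-inverse equivalences between $\Db(k_X,U_X)$ and
$\Db(k_Y,U_Y)$. Hence the adjunction morphisms $F\to\Psi\Phi F$ and
$\Phi\Psi G\to G$ are isomorphisms on $U_X$ and on $U_Y$.
\item[(L2)] $\muhom(F,F')\simeq\chi^{-1}\muhom(\Phi F,\Phi F')$ on $U_X$, naturally
in $F$ and $F'$.
\end{itemize}
Suppose that $F$ is $\R$-constructible with compact support. Then $g$ is proper on
the support of $f^{-1}F$. So $\Phi F$ is $\R$-constructible, and
$\mathrm{D}\Phi F\simeq\Phi\mathrm{D}F$ for the Verdier duality $\mathrm{D}$.
Moreover, by (A2) every covector in $\SS(\Phi F)$ is a multiple of
$ds-\langle x,dy\rangle$ for some $x$, whence
\begin{equation}\label{eq:proper}
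\SS(\Phi F)\cap\dot T^*Y\subset U_Y.
\end{equation}
In the same way, if $G$ is $\R$-constructible with compact support, then
$\Psi G\simeq\Dr f_!g^{-1}G[m]$ is $\R$-constructible.

\subsection{Invariance of types}

\begin{lemma}\label{lem:type}
Let $U\subset U_X$ be a $\Cx$-conic open set, $\Lambda\subset U$ a $\Cx$-conic
Lagrangian variety, and $\SS(F)\cap U\subset\Lambda$. If $r$ is generic on $\Lambda$
and $\chi(r)$ is generic on $\chi(\Lambda)$, then
$L_{\chi(r)}(\Phi F)\simeq L_r(F)$.
\end{lemma}

\begin{proof}
Write $\Lambda=T^*_ZX$ near $\Cx r$ and $\chi(\Lambda)=T^*_WY$ near $\Cx\chi(r)$.
Since $F\simeq L_r(F)\otimes P_Z$ at $r$, we may assume $F=(P_Z)_B$, with $B$ a small
closed ball centred at $\pi(r)$. The type $L$ of $\Phi F$ is constant along the
connected set $\Cx\chi(r)$. By (L2), $\Dr\!\Hom(L,L)\simeq k$, so $L\simeq k[j]$ for
some $j$.

Near $\pi(r)$ we have $\mathrm{D}F\simeq F$, so
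$\mathrm{D}\Phi F\simeq\Phi\mathrm{D}F$ also has type $k[j]$ along this orbit. On
the other hand, dualizing $\Phi F\simeq P_W[j]$ at $\chi(r)$ gives
$\mathrm{D}\Phi F\simeq P_W[-j]$ at $-\chi(r)$, by (A2). Hence $j=0$.
\end{proof}

Such points $r$ are dense in $\Lambda$. By (L1), $\Psi$ preserves types in the same
sense.

\section{Constructible models on $\Cx p$}

\subsection{Adapted coordinates}

Let $X$ be arbitrary again and $p\in\dot T^*X$. Local coordinates $(x,t)$ in which
$p=(0;dt)$ allow us to use the notations of Section 4. We call them \emph{adapted}
to a set $\Lambda\subset T^*X$ if
$$\Lambda\cap\dot T^*_HX\subset\Cx p\quad\text{over a neighborhood of }0.$$
This depends only on the trace of $\Lambda$ on a $\Cx$-conic neighborhood of $p$. In
view of \eqref{eq:fibre}, the next lemma is a form of the generic position theorem
of \cite{KK}.

\begin{lemma}\label{lem:adapted}
A $\Cx$-conic Lagrangian variety $\Lambda$ defined near $\Cx p$ admits adapted
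coordinates.
\end{lemma}

\begin{proof}
We may assume $p\in\Lambda$. Start from any coordinates with $p=(0;dt)$. Then $x$,
$t$ and $v=-\xi/\tau$ are coordinates on $P^*X$ centred at $\gamma(p)$. The tangent
cone $C$ of $\gamma(\Lambda)$ at this point is an algebraic cone of dimension $m$.
For a symmetric $m\times m$ matrix $Q$, the projective conormal bundle of
$H_Q=\{t=\frac12\langle Qx,x\rangle\}$ has tangent space $T_Q=\{t=0,\ v=Qx\}$.

A given line lies in $T_Q$ either for no $Q$, or for $Q$ in an affine subspace of
codimension $m$, because $Q\mapsto Qx$ is onto when $x\neq0$. The lines of $C$ form
a variety of dimension $m-1$. So $C\cap T_Q=\{0\}$ for some $Q$, and then
$\gamma(p)$ is isolated in $\gamma(\Lambda\cap\dot T^*_{H_Q}X)$. Replace $t$ by
$t-\frac12\langle Qx,x\rangle$.
\end{proof}

\subsection{Restriction to a Milnor ball}

\begin{prop}\label{prop:milnor}
Let $F\in\Dp$ and choose coordinates adapted to $\SS(F)$. For every sufficiently
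small closed ball $B$ centred at $0$, the complex $G=\Phi(F_B)$ satisfies
$$\SS(G)\cap\dot T^*_0Y\subset\Cx q$$
and is $\C$-constructible in a neighborhood of $0$.
\end{prop}

\begin{proof}
We identify $(\xi,\tau)$ with the real covector
$\operatorname{Re}(\langle\xi,dx\rangle+\tau\,dt)$. At a point $(x,0)$, the conormal
line to the sphere centred at $0$ is then $\R\cdot(\bar x,0)$. Consider the
subanalytic set
$$\Sigma=\big\{(x,0;\xi,\tau)\in\SS(F)\ \big|\ x\neq0,\ \ \xi\in\R\bar x,\ \
|\xi|^2+|\tau|^2=1\big\}.$$
We claim that $\Sigma$ is empty over a neighborhood of $0$. Otherwise the curve
selection lemma gives a real analytic arc $(x(u),0;\xi(u),\tau(u))$ with $x(0)=0$
which lies in $\Sigma$ for $u>0$. As the coordinates are adapted, $\xi(u)\neq0$ for
small $u>0$. As $\SS(F)$ is isotropic (A1),
$\operatorname{Re}\langle\xi(u),x'(u)\rangle=0$. Therefore
$\operatorname{Re}\langle\bar x(u),x'(u)\rangle=0$ and $|x(u)|$ is constant, which
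is absurd.

Take $B$ small. By the claim with $\tau=0$, the sphere $\partial B$ is
non-characteristic for $F$ along $H\cap\partial B$. Near this set, (A2) gives
$\SS(F_B)\subset\SS(F)+\SS(k_B)$. A covector $(x,0;0,\tau)\in\SS(F_B)$ over
$\partial B$ with $\tau\neq0$ would thus come from a covector
$(x,0;\xi,\tau)\in\SS(F)$ with $\xi\in\R\bar x$, and the claim excludes this. In the
interior of $B$ we have $F_B=F$. Hence, over the whole of $H$,
$$\SS(F_B)\cap\dot T^*_HX\subset\Cx p.$$
The first assertion now follows from \eqref{eq:proper}, (L1) and \eqref{eq:fibre}.

By (L1), $\SS(G)$ is $\Cx$-conic on a $\Cx$-conic open neighborhood $V$ of $q$. The
set $(\SS(G)\cap\dot T^*Y)\setminus V$ is closed in $\dot T^*Y$, is $\R^+$-conic and
misses the fibre over $0$. So it misses all nearby fibres. Thus $\SS(G)$ is
$\Cx$-conic over a neighborhood of $0$, and $G$ is $\C$-constructible there by (A1).
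\end{proof}

\subsection{Perverse truncation}

For a complex $G$ which is $\C$-constructible near $0\in Y$, put
$\Psi_0(G)=\Psi(G_{B'})$, where $B'$ is a small closed ball centred at $0$. By
Section 4 this is an object of $\Dp$, independent of $B'$. We obtain a triangulated
functor $\Psi_0$ from germs of $\C$-constructible complexes to $\Dp$ which preserves
types. By (A6) it sends perverse sheaves to perverse objects.

\begin{cor}\label{cor:model}
Let $F\in\Dp$ and choose coordinates adapted to $\SS(F)$.
\begin{itemize}
\item[(i)] If $F$ is perverse, then $F\simeq\Psi_0(G)$ for a germ of perverse sheaf
$G$.
\item[(ii)] If the types of $F$ lie in degrees $-1$ and $0$, there is a
distinguished triangle $K[1]\to F\to Q\xrightarrow{+1}$ in $\Dp$ with $K$ and $Q$
perverse.
\end{itemize}
\end{cor}

\begin{proof}
Let $G=\Phi(F_B)$ be as in Proposition \ref{prop:milnor}. The composition
$F_B\to\Psi G\to\Psi(G_{B'})$ is a morphism of $\R$-constructible complexes and an
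isomorphism on $\Cx p$. So $F\simeq\Psi_0(G)$ in $\Dp$.

By (A6), the types of the perverse cohomology sheaf ${}^{\mathrm p}\Ho^jG$ are the
$j$-th cohomology spaces of the types of $G$. By Lemma \ref{lem:inv}, the perverse
object $\Psi_0({}^{\mathrm p}\Ho^jG)$ is therefore zero in $\Dp$ whenever the types
of $F$ vanish in degree $j$. Both assertions follow by applying $\Psi_0$ to the
perverse truncation triangles of $G$.
\end{proof}

\section{The stack $\muPerv$}

\subsection{Morphisms on $\Cx p$}

By (B2), $\mu$ induces triangulated functors
$\Db_{\Rc}(k_X,\gamma^{-1}\Omega)\to\mc{I}(\Omega)$, compatible with restriction.
The resulting functor $\Dp\to\mc{I}_{\gamma(p)}$ kills no non-zero object, and
\begin{equation}\label{eq:hom}
\Hom_{\mc{I}_{\gamma(p)}}(\mu F,\mu F')\simeq\Ho^0\big(\Cx p,\muhom(F,F')\big).
\end{equation}

\begin{prop}\label{prop:ff}
The functor $\mu:\Dp\to\mc{I}_{\gamma(p)}$ is fully faithful.
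\end{prop}

\begin{proof}
By Lemma \ref{lem:adapted}, any two objects have common adapted coordinates. We may
therefore fix coordinates and restrict $\mu$ to the full triangulated subcategory of
objects to whose micro-support they are adapted. Consider the natural map
$$\rho:\ \Hom_{\Dp}(F,F')\lra\Hom_{\Db(k_Y,\Cx q)}(\Phi F,\Phi F')\lra
\Ho^0\big(\Cx q,\muhom(\Phi F,\Phi F')\big).$$
Its target is naturally isomorphic to $\Hom(\mu F,\mu F')$ by (L2) and
\eqref{eq:hom}. By Lemma \ref{lem:ff} it suffices to show that $\rho$ is onto.

Replace $F,F'$ by $F_B,F'_B$, so that Proposition \ref{prop:milnor} applies to
$G=\Phi F$ and $G'=\Phi F'$. For a small open ball $V$ centred at $0$ we have
$\Dr\Gamma(V,G')\simeq G'_0$ by (A4). This gives a morphism from the constant
complex $(G'_0)_V$ to $G'|_V$; let $G''$ be its cone. Then $G''_0=0$, and
$G'|_V\to G''$ is an isomorphism on $\dot T^*V$. (A similar normalization appears in
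\cite[\S3]{GMV}.) The first term of Sato's triangle (A4) for $(G,G'')$ vanishes, so
$$\Ho^0\RHom(G,G'')_0\simeq\Ho^0\big(\dot T^*_0Y,\muhom(G,G'')\big)
\simeq\Ho^0\big(\Cx q,\muhom(G,G')\big).$$
The second isomorphism holds because $\SS(G)\cap\dot T^*_0Y\subset\Cx q$.

Every class on the right is thus represented by a diagram
$G\to G''_{B'}\leftarrow G'$, where $B'$ is a small closed ball and the second arrow
is an isomorphism on $\Cx q$. By adjunction we get a diagram of $\R$-constructible
complexes
$$F\lra\Psi(G''_{B'})\longleftarrow F'.$$
By (L1) its second arrow is an isomorphism on $\Cx p$, and $\rho$ sends the morphism
it defines to the given class.
\end{proof}

\subsection{The abelian stack}

\begin{defi}[\cite{W}]
The category $\muPerv(\Omega)$ is the full subcategory of $\mc{I}(\Omega)$ formed by
the objects which are, locally on $\Omega$, isomorphic to $\mu F$ for an object $F$
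of $\Db_\perv(k_X,*)$.
\end{defi}

\begin{thm}\label{thm:stack}
Over any field, $\muPerv$ is an abelian stack on $P^*X$. The functor $\mu$ induces
equivalences $\Db_\perv(k_X,\Cx p)\simeq\muPerv_{\gamma(p)}$ and identifies
$\muPerv$ with the stack associated to $\Db_\perv(k_X,*)$.
\end{thm}

\begin{proof}
We check the conditions of Proposition \ref{prop:criterion}. Condition (a) holds by
definition. By Corollary \ref{cor:model}(i), any two objects are, near $\gamma(p)$
and in suitable coordinates, of the form $\mu\Psi_0(G)$ and $\mu\Psi_0(G')$ with
$G,G'$ perverse.

(b) The complex $G$ lies in degrees $[-n,0]$, so $\Psi_0(G)$ lies in degrees
$[-2n,n]$. The functor $\mu$ on $\C^n$ has finite amplitude by (B2).

(c) By (B2) and (L2),
$\RHom(\mu\Psi_0G,\mu\Psi_0G')\simeq\chi^{-1}\muhom(G,G')$ near $\Cx p$. By (A6),
$\muhom(G,G')[n]$ is perverse. Its support has dimension $\leqslant n$, so it lies
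in degrees $\geqslant-n$.

(d) By Proposition \ref{prop:ff}, a germ of morphism at $\gamma(p)$ comes from a
morphism between perverse objects of $\Dp$. The types of its cone lie in degrees
$-1$ and $0$. Apply $\mu$ to the triangle of Corollary \ref{cor:model}(ii).

So $\muPerv$ is an abelian stack. On stalks, $\mu$ is fully faithful by Proposition
\ref{prop:ff} and essentially surjective by definition. Finally, a functor from a
prestack to a stack which is an equivalence on all stalks identifies its target with
the associated stack.
\end{proof}

\section{The Riemann-Hilbert correspondence}

From now on $k=\C$. We regard $\mc{E}_X$ and its coherent modules as sheaves on
$P^*X$, and identify them with their inverse images by $\gamma$. We denote by
$\HolReg(\mc{E}_X)$ the abelian stack of regular holonomic modules \cite{KK}. We
omit $\pi^{-1}$ in tensor products over $\mc{D}_X$.

\subsection{Results on microdifferential modules}

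For $U\subset\dot T^*X$ open and $\mc{F}\in\Db(\I(\C_U))$, put
$$\sT(\mc{F})=\RHom(\mc{F},\mu\mc{O}^t_X)[n],\qquad
\sA(\mc{F})=\RHom(\mc{F},\mu\mc{O}_X)[n],$$
where $\mc{O}^t_X$ is the complex of tempered holomorphic functions \cite{KS2}. The
morphism $\mc{O}^t_X\to\mc{O}_X$ gives $\sT\to\sA$. For $F\in\Db(\C_X)$ we write
$\sT(F)$, $\sA(F)$ instead of $\sT(\mu F)$, $\sA(\mu F)$. We use the following known
results.

\begin{itemize}
\item[(E1)] \emph{The rings} (\cite{SKK}, \cite[Chapters 4, 5]{An2}). On $\dot T^*X$
there are rings $\mc{E}_X\subset\mc{E}_X^{\R,f}\subset\mc{E}_X^{\R}$. The first is
flat over $\pi^{-1}\mc{D}_X$, the other two are faithfully flat over the first, and
$\mc{E}_X\simeq\gamma^{-1}\Dr\gamma_*\mc{E}_X^{\R,f}$. Locally on $P^*X$, a coherent
$\mc{E}_X$-module has a finite resolution by free modules of finite rank.

\item[(E2)] \emph{The actions} (\cite[\S2]{KSIW}; \cite[\S5 and Theorem 6.4.2]{Pr},
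see also \cite{Gu}). On $\dot T^*X$, the object $\mu\mc{O}_X$ is concentrated in one
degree and is a $\beta\mc{E}_X^{\R}$-module. So $\sA$ takes values in the derived
category of $\mc{E}_X^{\R}$-modules, and the cohomology of
$\sA(F)=\muhom(F,\mc{O}_X)[n]$ carries its usual action. For $\R$-constructible $F$,
the complex $\sT(F)$ is Andronikof's $t\muhom(F,\mc{O}_X)[n]$, with its natural
morphism to $\sA(F)$. Its cohomology sheaves are $\mc{E}_X^{\R,f}$-modules.

\item[(E3)] \emph{The classical correspondence} (\cite{K1},
\cite[Th\'eor\`eme 4.2.6]{An2}). The functor
$\mc{N}\mapsto G=\RHom_{\mc{D}_X}(\mc{N},\mc{O}_X)[n]$ is an anti-equivalence from
regular holonomic $\mc{D}_X$-modules to perverse sheaves. There are linear
isomorphisms, compatible with $\sT\to\sA$,
$$\mc{E}_X^{\R,f}\otimes_{\mc{D}_X}\mc{N}\simeq\sT(G),\qquad
\mc{E}_X^{\R}\otimes_{\mc{D}_X}\mc{N}\simeq\sA(G).$$

\item[(E4)] \emph{Modules in generic position} (\cite[Theorem 5.1.1]{KK}). Let a
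regular holonomic $\mc{E}_Y$-module be defined near $\gamma(q)$, and suppose that
its support meets the fibre of $P^*Y\to Y$ through $\gamma(q)$ at most in this
point. Then near $\gamma(q)$ it is isomorphic to $\mc{E}_Y\otimes_{\mc{D}_Y}\mc{N}$
for a germ of regular holonomic $\mc{D}_Y$-module $\mc{N}$.

\item[(E5)] \emph{Quantization of $\chi$} (\cite{SKK}, \cite[Theorem 11.4.9]{KS1},
\cite[\S5.5]{An2}). In the situation of Section 4, let
$\delta=\delta(s-t-\langle x,y\rangle)\,dy\,ds$. For each of the three rings
$\mc{R}$ of (E1), the relation $P\delta=\delta Q$ defines an isomorphism
$\mc{R}_X\simeq\chi^{-1}\mc{R}_Y$ on $U_X$. Regular holonomic modules correspond
under it. If $G$ is $\R$-constructible with compact support, integration against
$\delta$ gives linear isomorphisms on $U_X$, compatible with $\sT\to\sA$,
$$\chi^{-1}\Ho^j\sT(G)\simeq\Ho^j\sT(\Psi G),\qquad
\chi^{-1}\Ho^j\sA(G)\simeq\Ho^j\sA(\Psi G).$$
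\end{itemize}

The isomorphisms in (E5) are usually stated on stalks. They are morphisms of sheaves
because $\delta$ is defined on the whole graph of $\chi$. By (E2), the statements
(E3) and (E5) concern only the ordinary sheaves $\muhom$ and $t\muhom$.

\subsection{The functor $\murh$}

For $\mc{F}\in\muPerv(\Omega)$ and a regular holonomic module $\mc{M}$ on $\Omega$,
put
$$\murh(\mc{F})=\gamma^{-1}\Dr\gamma_*\sT(\mc{F}),\qquad
\musol(\mc{M})=\RIHom_{\beta\mc{E}_X}(\beta\mc{M},\mu\mc{O}_X)[n].$$
These are the contravariant functors of \cite{W}. The shift $[n]$, which is not
written there, is dictated by the convention that $\C_Z[\dim Z]$ is perverse.

\begin{prop}\label{prop:murh}
\begin{itemize}
\item[(i)] Let $\mc{F}\in\muPerv(\Omega)$. Then $\mc{M}=\murh(\mc{F})$ and
$\sA(\mc{F})$ are concentrated in degree $0$. The natural morphism
$\mc{M}\to\sT(\mc{F})\to\sA(\mc{F})$ identifies $\mc{M}$ with a regular holonomic
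$\mc{E}_X$-submodule of $\sA(\mc{F})$, and induces an isomorphism
$\mc{E}_X^\R\otimes_{\mc{E}_X}\mc{M}\simeq\sA(\mc{F})$.
\item[(ii)] Locally on $P^*X$, every regular holonomic module is isomorphic to
$\murh(\mc{F})$ for some $\mc{F}$ in $\muPerv$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The assertion is local on $\Omega$. By Corollary \ref{cor:model}(i) we may
assume $\mc{F}=\mu\Psi_0(G)$ with $G$ perverse. Let $\mc{N}$ correspond to $G$ by
(E3). By (E5), $\mc{M}'=\chi^{-1}(\mc{E}_Y\otimes_{\mc{D}_Y}\mc{N})$ is a regular
holonomic $\mc{E}_X$-module. By (E3) and (E5), the morphism
$\sT(\mc{F})\to\sA(\mc{F})$ is isomorphic, near $\Cx p$, to
$$\mc{E}_X^{\R,f}\otimes_{\mc{E}_X}\mc{M}'\lra\mc{E}_X^{\R}\otimes_{\mc{E}_X}\mc{M}'.$$
Using (E1) and a finite free resolution of $\mc{M}'$, we get
$\mc{M}'\simeq\gamma^{-1}\Dr\gamma_*(\mc{E}_X^{\R,f}\otimes_{\mc{E}_X}\mc{M}')
\simeq\mc{M}$. Finally, $\mc{M}'\to\mc{E}_X^\R\otimes_{\mc{E}_X}\mc{M}'$ is injective
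by faithful flatness.

(ii) Given a regular holonomic module near $\gamma(p)$, choose coordinates adapted
to its support. By \eqref{eq:fibre}, its transform by $\chi$ satisfies the
hypothesis of (E4). So the module is of the form $\mc{M}'$ above, for some $\mc{N}$.
With $G$ given by (E3), it is isomorphic to $\murh(\mu\Psi_0(G))$.
\end{proof}

\begin{remark}
By (i), $\murh(\mc{F})$ has exactly one $\mc{E}_X$-module structure for which the
map to $\sA(\mc{F})$ is linear. It therefore agrees with the structure that \cite{W}
obtains from an action on $\mu\mc{O}_X^t$, and it makes $\murh$ a contravariant
functor of stacks from $\muPerv$ to $\HolReg(\mc{E}_X)$.
\end{remark}

\subsection{Biduality and the equivalence}

Let $U\subset\dot T^*X$ be any open set, and let $\mc{F}\in\Db(\I(\C_U))$ be such
that $\sA(\mc{F})$ is bounded. By (B3), the identity of $\sA(\mc{F})$ defines a
morphism
$$\varepsilon_{\mc{F}}:\ \mc{F}\lra
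\RIHom_{\beta\mc{E}_X^\R}\big(\beta\sA(\mc{F}),\mu\mc{O}_X\big)[n],$$
which is natural in $\mc{F}$ and commutes with restriction. For
$\mc{F}\in\muPerv(\Omega)$ its target is naturally isomorphic to
$\musol(\murh(\mc{F}))$, by Proposition \ref{prop:murh}(i) and extension of scalars.

\begin{prop}\label{prop:bidual}
For $\mc{F}\in\muPerv(\Omega)$, the morphism
$\varepsilon_{\mc{F}}:\mc{F}\to\musol(\murh(\mc{F}))$ is an isomorphism.
\end{prop}

\begin{proof}
The cone $\mc{C}$ of $\varepsilon_{\mc{F}}$ is supported in the Lagrangian variety
$\Lambda=\supp\mc{F}$. Let $p\in\Lambda$. By (A3), (B2) and Lemma \ref{lem:ff}, the
functor $\mu$ from $\Db(\C_X,\{p\})$ to germs at $p$ of complexes of ind-sheaves is
fully faithful. Its essential image is therefore a triangulated subcategory. This
image contains $\mc{F}$ and $\mu\mc{O}_X$. It contains $\musol(\murh(\mc{F}))$
because $\murh(\mc{F})$ has a finite free resolution. Hence $\mc{C}\simeq\mu C$ near
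$p$ for some $C\in\Db(\C_X)$, and $\SS(C)\subset\Lambda$ near $p$.

By Lemma \ref{lem:inv} it suffices to show that the types of $C$ vanish. By (B2),
this means that $\RHom(\mu P_Z,\varepsilon_{\mc{F}})_r$ is an isomorphism at every
generic point $r$, where $\Lambda=T^*_ZX$ near $r$. Near $r$, the object $\mc{F}$ is
a finite direct sum of copies of $\mu P_Z$. As $\varepsilon$ is natural, we may
assume $\mc{F}=\mu P_Z$. By (B3) the morphism in question becomes
\begin{equation}\label{eq:end}
\muhom(P_Z,P_Z)_r\lra\RHom_{\mc{E}_X^\R}\big(\sA(P_Z),\sA(P_Z)\big)_r,
\end{equation}
and it sends the identity to the identity.

The source of \eqref{eq:end} is $\C$. Let $c$ be the codimension of $Z$, and let
$\mc{B}$ be the $\mc{D}_X$-module corresponding to $P_Z$, so that
$\RHom_{\mc{D}_X}(\mc{B},\mc{O}_X)\simeq\C_Z[-c]$. By (E3) and (A3),
$\mc{E}_X^\R\otimes_{\mc{D}_X}\mc{B}\simeq\sA(P_Z)\simeq\mu_Z(\mc{O}_X)[c]$. As
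$\mc{B}$ is coherent, the target of \eqref{eq:end} is
$$\RHom_{\pi^{-1}\mc{D}_X}\big(\pi^{-1}\mc{B},\mu_Z\mc{O}_X\big)_r[c]\simeq
\mu_Z\big(\RHom_{\mc{D}_X}(\mc{B},\mc{O}_X)\big)_r[c]\simeq\mu_Z(\C_Z)_r\simeq\C.$$
Both sides of \eqref{eq:end} are thus spanned by the identity, and it is an
isomorphism.
\end{proof}

\begin{thm}\label{thm:RH}
The functors
$$\murh:\ \muPerv^{\mathrm{op}}\lra\HolReg(\mc{E}_X),\qquad
\musol:\ \HolReg(\mc{E}_X)\lra\muPerv^{\mathrm{op}}$$
are well defined and are quasi-inverse equivalences of stacks on $P^*X$.
\end{thm}

\begin{proof}
Let $\mc{M}$ be regular holonomic. Locally $\mc{M}\simeq\murh(\mc{F})$ by
Proposition \ref{prop:murh}(ii), and then $\musol(\mc{M})\simeq\mc{F}$ by
Proposition \ref{prop:bidual}. Conditions (a) and (b) of Proposition
\ref{prop:criterion} show that $\musol(\mc{M})$ belongs to $\muPerv$. We also see
that $\musol(\mc{M})=0$ implies $\mc{M}=0$.

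Next, $\musol$ is faithful. Let $u:\mc{M}\to\mc{M}'$ have image $\mc{J}$. The
functor $\musol$ turns short exact sequences into distinguished triangles with all
terms in $\muPerv$, where there are no morphisms of negative degree. So in the
factorization
$$\musol(\mc{M}')\lra\musol(\mc{J})\lra\musol(\mc{M})$$
of $\musol(u)$, the first arrow is an epimorphism and the second a monomorphism. If
$\musol(u)=0$, then $\musol(\mc{J})=0$, so $\mc{J}=0$ and $u=0$.

Since $\musol\circ\murh\simeq\id$ and $\musol$ is faithful, $\murh$ is fully
faithful. It is locally essentially surjective, and its source and target are
stacks. Hence it is an equivalence, and its left inverse $\musol$ is a
quasi-inverse.
\end{proof}

\appendix

\section{Results on sheaves}

All numbers below refer to \cite{KS1}. The letters $F,G$ denote objects of
$\Db(k_X)$, and $a$ is the antipodal map.

\begin{itemize}
\item[(A1)] The set $\SS(F)$ is closed, $\R^+$-conic and involutive (6.5.4). Let $F$
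be $\R$-constructible. Then $\SS(F)$ is subanalytic and isotropic (8.4.2), so the
real Liouville form vanishes on every analytic arc contained in it (\S8.2). On an
open set where $\SS(F)$ is $\Cx$-conic, it is complex analytic (8.5.2). The complex
$F$ is $\C$-constructible if and only if $\SS(F)$ is $\Cx$-conic (8.5.5).

\item[(A2)] If $f$ is a submersion, $\SS(f^{-1}F)$ consists of the pull-backs of the
covectors of $\SS(F)$ (5.4.5). If $g$ is proper on $\supp F$, each covector of
$\SS(\Dr g_*F)$ has a pull-back in $\SS(F)$ (5.4.4). If $\SS(F)\cap\SS(G)^a$ lies in
the zero section, then $\SS(F\otimes G)\subset\SS(F)+\SS(G)$. One always has
$\SS(\mathrm{D}F)\subset\SS(F)^a$ (both in 5.4.14).

\item[(A3)] The complex $\muhom(F,G)$ is $\R^+$-conic and supported in
$\SS(F)\cap\SS(G)$ (5.4.10). There is a natural isomorphism
$\Hom_{\Db(k_X,\{p\})}(F,G)\simeq\Ho^0\muhom(F,G)_p$ (6.1.2). In particular
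$\supp\muhom(F,F)=\SS(F)$. For a submanifold $Z$, $\muhom(k_Z,G)$ is Sato's
microlocalization $\mu_ZG$ (4.4.3), and $\mu_Z(k_Z)\simeq k_{T^*_ZX}$.

\item[(A4)] Let $F$ be $\R$-constructible and $x\in X$. Then
$\Dr\Gamma(V,F)\simeq F_x$ for small open balls $V$ centred at $x$ (8.4.7), and one
has Sato's distinguished triangle (4.4.2)
$$\RHom(F,k_X)_x\otimes G_x\lra\RHom(F,G)_x\lra
\Dr\Gamma\big(\dot T^*_xX,\muhom(F,G)\big)\xrightarrow{+1}.$$

\item[(A5)] If $\SS(F)\subset T^*_ZX$ near a point $r\in T^*_ZX$, then
$F\simeq L\otimes k_Z$ in $\Db(k_X,\{r\})$ for a bounded complex of vector spaces
$L$ (6.6.1). It has finite-dimensional cohomology if $F$ is $\R$-constructible
(\S8.4).

\item[(A6)] The types of a perverse sheaf are concentrated in degree $0$ (10.3.12).
If $F$ and $G$ are perverse, then $\muhom(F,G)[n]$ is perverse on $T^*X$ (10.3.20).
\end{itemize}

\section{Results on ind-sheaves}

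\begin{itemize}
\item[(B1)] (\cite{KS2}) The categories $\I(k_U)$ of ind-sheaves on the open subsets
$U$ of a manifold form an abelian stack. For an open embedding $j$, the functor
$j^{-1}$ has an exact left adjoint $j_{!!}$, which commutes with restriction to open
subsets. For $\mc{F},\mc{G}\in\Db(\I(k_U))$ there is a complex of ordinary sheaves
$\RHom(\mc{F},\mc{G})$ with
$\Hom(\mc{F},\mc{G})\simeq\Ho^0(U,\RHom(\mc{F},\mc{G}))$.

\item[(B2)] (\cite[\S2]{KSIW}) The functor
$\mu:\Db(\I(k_X))\to\Db(\I(k_{T^*X}))$ is $\pi^{-1}$ followed by composition with a
bounded kernel supported on the diagonal. So it is triangulated, has finite
cohomological amplitude, and commutes with restriction to open subsets of $X$. For
$F,G\in\Db(k_X)$ there is a natural isomorphism
$\RHom(\mu F,\mu G)\simeq\muhom(F,G)$. By (A3) it follows that
$\supp\mu F=\SS(F)$.

\item[(B3)] (\cite[Chapter 5]{KS2}) Let $\mc{R}$ be a sheaf of $k$-algebras on $U$
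and $\mc{G}$ a bounded complex of $\beta\mc{R}$-modules, that is, of ind-sheaves
with an action of $\mc{R}$. For $\mc{F}\in\Db(\I(k_U))$ and $\mc{N}\in\Db(\mc{R})$,
the object $\RHom(\mc{F},\mc{G})$ is defined in the derived category of
$\mc{R}$-modules, and
$$\RHom\big(\mc{F},\RIHom_{\beta\mc{R}}(\beta\mc{N},\mc{G})\big)\simeq
\RHom_{\mc{R}}\big(\mc{N},\RHom(\mc{F},\mc{G})\big).$$
One has $\RIHom_{\beta\mc{R}}(\beta\mc{R},\mc{G})\simeq\mc{G}$, and the usual
formula for extension of scalars holds.
\end{itemize}

\end{document}
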